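\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\medskip\noindent\textbf{Remark}.}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
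\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}

\title{The existence of stable principal bundles on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological types of stable and of semistable principal bundles on $\PP^2$ for every simple structure group, and show that their moduli stacks are irreducible. This extends the theorem of Dr\'ezet and Le Potier from type $A$ to all types.
\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a simple complex algebraic group of adjoint type, with Lie algebra $\g$ and dual Coxeter number $h$. A principal $G$-bundle $P$ on $\PP^2$ has two topological invariants: the class $d\in\pi_1(G)$ of its restriction to a line, and the instanton number
$$k=\frac{c_2(\ad P)}{2h}.$$
We ask which pairs $(d,k)$ are realized by stable bundles and which by semistable ones. Stability always means slope stability in the sense of Ramanathan.

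For $G=PGL_r$ this is a question about vector bundles, and Dr\'ezet and Le Potier \cite{DLP} answered it in 1985. Riemann--Roch, applied to homomorphisms to and from the exceptional bundles, bounds the discriminant of every other stable bundle from below by a fractal function of the slope. Their theorem says that there is no further obstruction.

Much less has been known for other groups. Moduli spaces were constructed by G\'omez and Sols \cite{GS}, and Balaji \cite{Ba} proved that stable bundles exist on a surface once the instanton number is large. On $\PP^2$, monads were used by Ottaviani \cite{O} to study symplectic bundles, and by Abuaf and Boralevi \cite{AB} to study orthogonal bundles that are trivial on a general line. Both works concern $d=0$. Braverman, Finkelberg and Gaitsgory \cite{BFG} treat all groups, but their bundles are framed along a line, which again forces $d=0$, and they impose no stability condition. On the four-sphere, the existence problem for irreducible instantons was solved for all simple groups by Atiyah, Hitchin and Singer \cite{AHS}. On $\PP^2$, as far as we know, the problem has remained open for the exceptional groups and for the classes $d\ne0$ of the orthogonal and symplectic series.

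It turns out that no fractal appears outside type $A$. The only exceptional bundles that matter are $\cO$ and the tangent bundle. Our lower bounds come from comparing associated bundles with these two, from Kempf's theorem on unstable vectors, and in one case from restriction to a cubic curve.

To reach the bounds, we start from a polystable bundle $P$ built out of stable vector bundles of rank at most four. Its deformations are unobstructed because $-K_{\PP^2}$ is ample. It therefore deforms to a stable bundle as soon as its automorphism group has a stable point in $H^1(\ad P)$, and that is a question of linear algebra. This method has familiar ingredients. Deforming instantons of a small subgroup goes back to \cite{AHS}, the local model is that of \cite{DK} (see \cite{BS} for vector bundles), and physicists know the procedure as Higgsing \cite{BIK}. What we show is that in every topological type $P$ can be chosen so that the linear algebra condition matches the lower bound exactly.

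For $\g=\fso_N$ we write $v$ for the nonzero class coming from $\pi_1(SO_N)$. When $N$ is even, $s^+$ and $s^-$ are the two remaining nonzero classes. For $\fso_8$, triality permutes $v,s^+,s^-$, so only $v$ needs to be listed. Here is the result.

\begin{theorem}\label{main}
Let $G$ be a simple adjoint group which is not of type $A$. Let $d\in\pi_1(G)$, and let $k$ lie in the coset of $\Z$ given in Table \ref{tab}, as it must for any bundle of class $d$.
\begin{enumerate}
\item A stable $G$-bundle of type $(d,k)$ exists on $\PP^2$ if and only if $k\ge k_s$.
\item A semistable $G$-bundle of type $(d,k)$ exists on $\PP^2$ if and only if $k\ge k_{ss}$.
\item For $k\ge k_{ss}$, the stack $\cM_G(d,k)$ of semistable $G$-bundles of type $(d,k)$ is smooth and irreducible of dimension $2hk-\dim G$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
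\hline
Type & $d$ & Coset of $k$ & $k_{ss}$ & $k_s$\\
\hline
$\fsp_{2n}$, $n\ge2$ & $0$ & $\Z$ & $0$ & $2n$\\
 & $\ne0$ & $-n/4+\Z$ & $3n/4$ & $(5n-2)/4$\\
\hline
$\fso_N$, $N\ge7$ & $0$ & $\Z$ & $0$ & $\max\{4,(N-1)/2\}$\\
 & $v$ & $1/2+\Z$ & $3/2$ & $(N-1)/2$\\
\hline
$\fso_{2n}$, $n\ge6$ even & $s^\pm$ & $-n/8+\Z$ & $3n/8$ & $5n/8$\\
$\fso_{2n}$, $n\ge5$ odd & $s^\pm$ & $-n/8+\Z$ & $3n/8+3/2$ & $5n/8$\\
\hline
$G_2$ & $0$ & $\Z$ & $0$ & $3$\\
$F_4$ & $0$ & $\Z$ & $0$ & $4$\\
$E_6,E_7,E_8$ & $0$ & $\Z$ & $0$ & $5$\\
\hline
$E_6$ & $\ne0$ & $1/3+\Z$ & $10/3$ & $13/3$\\
$E_7$ & $\ne0$ & $1/4+\Z$ & $9/4$ & $17/4$\\
\hline
\end{tabular}
\medskip
\caption{The existence bounds.}\label{tab}
\end{table}

A bundle with connected reductive structure group is (semi)stable exactly when the induced bundles for the simple factors of the adjoint group are. So Theorem \ref{main} and \cite{DLP} together cover all such groups. In terms of gauge theory, part (a) lists the bundles with compact simple structure group, not of type $A$, that carry an anti-self-dual connection with finite stabilizer for the Fubini--Study metric.

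Section 2 fixes notation and states the results we quote. Part (c) is proved in section 3, by reducing it to the framed case treated in \cite{BFG}. Section 4 shows that the inequalities in (a) and (b) are necessary, and section 5 that they are sufficient. In section 6 we deduce which Chern classes occur for stable vector bundles with an orthogonal or symplectic form.

\section{Preliminaries}

We work over $\C$. For a torsion free sheaf $V$ of rank $r$ on $\PP^2$ put
$$\mu(V)=\frac{c_1}{r},\qquad k(V)=c_2-\frac{r-1}{2r}c_1^2 .$$
The number $k(V)$ is unchanged by twisting, and it is additive in exact sequences of sheaves of the same slope. The branching rules and Dynkin indices used below are standard; see \cite{J}, \cite{S}.

\subsection{Topological types}
A class $d\in\pi_1(G)$ is represented by a dominant cocharacter $\lambda$ which is minuscule or zero. It grades the Lie algebra as $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $P_\lambda$ be the $G$-bundle induced from $\cO(1)$ by $\lambda$. Its instanton number is
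$$k_d=-\frac{\dim\g_1}{2h}.$$
Two bundles of class $d$ differ topologically by an element of $\pi_3(G)=\Z$, and a generator changes $k$ by one \cite[\S8]{AHS}. Hence $k\in k_d+\Z$, which is the coset in Table \ref{tab}.

Automorphisms of $G$ act on bundles and preserve $k$ and (semi)stability. They exchange $s^+$ with $s^-$, and they exchange the two nonzero classes of $E_6$. It is thus enough to treat one class from each of these pairs.

Since the Brauer group of $\PP^2$ vanishes, $P$ lifts to any central extension of $G$ by $\mathbb{G}_m$. We will use the following descriptions.
\begin{enumerate}
\item If $d=0$, then $P$ lifts to the simply connected cover of $G$. If $d\in\{0,v\}$ and $\g=\fso_N$, it lifts to $SO_N$. For a representation $M$ of the group to which $P$ lifts, the associated bundle $P(M)$ has $c_1=0$ and $c_2=j(M)k$. Here $j$ is the Dynkin index, normalized by $j(\g)=2h$.
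\item For $\fsp_{2n}$ and $d\ne0$, the bundle $P$ comes from a vector bundle $V$ of rank $2n$ and slope $1/2$ with a nondegenerate skew form $V\otimes V\to\cO(1)$. We have $\ad P=(\Sym^2V)(-1)$ and $k=k(V)$.
\item For $\fso_{2n}$ and $d=s^\pm$ the same holds with a symmetric form. Now $\ad P=(\wedge^2V)(-1)$ and $k=k(V)/2$.
\item For $E_6$ and $d\ne0$ there is an associated bundle $V$ of rank $27$ and slope $\pm1/3$, with $k(V)=6k$. For $E_7$ and $d\ne0$ there is one of rank $56$ and slope $1/2$, with $k(V)=12k$.
\end{enumerate}

\subsection{Stability}
A bundle $P$ is \emph{stable} (resp.\ \emph{semistable}) if the following holds for every maximal parabolic subgroup $Q$: any section of $P/Q$ defined outside a finite set pulls back the vertical tangent bundle to a bundle of positive (resp.\ nonnegative) degree. We call $P$ \emph{polystable} if $\ad P$ is a direct sum of stable vector bundles of degree zero.

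\begin{theorem}[\cite{RR}, \cite{RS}, \cite{AnB}]\label{KH}
Let $P$ be a principal bundle on $\PP^2$ with semisimple structure group.
\begin{enumerate}
\item $P$ is semistable if and only if $\ad P$ is semistable.
\item $P$ is polystable if and only if its holomorphic structure comes from an anti-self-dual connection on a reduction to a maximal compact subgroup.
\item $P$ is stable if and only if it is polystable and $H^0(\ad P)=0$. The last condition says that the connection has finite stabilizer.
\end{enumerate}
If $P$ is semistable (resp.\ polystable), so are the associated vector bundles of section 2.1.
\end{theorem}

We also recall that tensor operations preserve semistability and polystability of vector bundles. For polystable $P$, holomorphic sections of an associated bundle $P(M)$ are parallel.

\subsection{Vector bundles on the plane}
Let $V,V'$ be polystable bundles of the same slope and of ranks $r,r'$, with $\Hom(V,V')=0$. Serre duality gives $\mathrm{Ext}^2(V,V')=0$, so by Riemann--Roch
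\begin{equation}\label{RR}
\ext^1(V,V')=r'k(V)+rk(V')-rr'.
\end{equation}
We write $T=T_{\PP^2}(-1)$. It is stable of slope $1/2$, and $k(T)=3/4$.

\begin{lemma}\label{bounds}
Let $V$ be a stable bundle of rank $r$.
\begin{enumerate}
\item If $\mu(V)=0$, then $V\cong\cO$ or $k(V)\ge r$.
\item If $\mu(V)=1/2$, then $V\cong T$ or $k(V)\ge5r/8$.
\item If $\mu(V)=\pm1/3$, then $k(V)\ge5r/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply (\ref{RR}) to the pairs $(\cO,V)$ and $(T,V)$. In (c) we may dualize and assume $\mu(V)=-1/3$. Then $H^0(V)=H^2(V)=0$, while $\chi(V)=5r/9-k(V)$.
\end{proof}

Let $V$ be a semistable bundle, and let $F_i$ be the torsion free quotients in a Jordan--H\"older filtration. We call the bundles $F_i^{\vee\vee}$ the \emph{stable factors} of $V$. They satisfy
\begin{equation}\label{JH}
k(V)\ge\sum_i k(F_i^{\vee\vee}).
\end{equation}

We need only five cases of the existence theorem for vector bundles.

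\begin{theorem}[\cite{DLP}]\label{DLP}
Let $(r,c_1,k_0)$ be one of
$$(2,0,2),\quad(2,1,\tfrac34),\quad(3,0,3),\quad(3,1,\tfrac53),\quad(4,1,\tfrac{21}8).$$
For every $k\in k_0+\Z_{\ge0}$ there is a slope stable vector bundle $V$ of rank $r$ and first Chern class $c_1$ with $k(V)=k$. Such bundles form a family of dimension $2rk-r^2+1$. In particular there are infinitely many of them, unless $V=T$.
\end{theorem}

\section{The moduli stack}

\subsection{Smoothness and dimension}
Let $P$ be semistable. Its adjoint bundle is self-dual and semistable of degree zero, so
\begin{equation}\label{H2}
H^2(\ad P(-i))\cong H^0(\ad P(i-3))^\vee=0\qquad(i=0,1).
\end{equation}
Taking $i=0$, we see that $\cM_G(d,k)$ is smooth of dimension
\begin{equation}\label{dim}
-\chi(\ad P)=2hk-\dim G.
\end{equation}

\subsection{Irreducibility}
Fix a line $\ell$. We use the following theorem of \cite{BFG}: for a simply connected simple group, the space of bundles on $\PP^2$ with given instanton number and with a trivialization along $\ell$ is irreducible when it is nonempty. A $G$-bundle with a trivialization along $\ell$ lifts, together with the trivialization, to the simply connected cover. So the space $\mathcal{F}(a)$ of such framed $G$-bundles with instanton number $a$ is irreducible or empty as well.

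Let $\cB(d,k)$ be the stack of all $G$-bundles of type $(d,k)$ whose restriction to $\ell$ is isomorphic to $P_\lambda|_\ell$.

\begin{lemma}\label{hecke}
There is a surjective morphism $\mathcal{F}(k-k_d)\to\cB(d,k)$.
\end{lemma}

\begin{proof}
For $d=0$ we forget the framing. For $d\ne0$ we make a Hecke modification along $\ell$. Let $L$ and $U^\pm$ be the connected subgroups with Lie algebras $\g_0$ and $\g_{\pm1}$, and let $Q^\pm=LU^\pm$. Writing $\cO(1)=\cO(\ell)$ identifies $P_\lambda$ with the trivial bundle away from $\ell$. Consider the following two pairs:
\begin{itemize}
\item the trivial bundle, with its standard $Q^+$-reduction on $\ell$;
\item the bundle $P_\lambda$, with its standard $Q^-$-reduction on $\ell$.
\end{itemize}

These pairs have the same sheaf of automorphisms $\cG$. Indeed, let $z$ be a local equation of $\ell$. Near $\ell$, an automorphism of either pair takes values in the big cell $U^-LU^+$. For the first pair its $U^-$-component is divisible by $z$, and for the second its $U^+$-component is. The change of trivialization is conjugation by a value of $\lambda$. It divides the $U^-$-component by $z$, multiplies the $U^+$-component by $z$, and fixes the $L$-component. The same argument applies over any base scheme.

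Twisting by $\cG$-torsors now gives an equivalence between two stacks: that of bundles $P'$ with a $Q^+$-reduction on $\ell$, and that of bundles $P$ with a $Q^-$-reduction on $\ell$. Let $R$ be the $L$-bundle on $\ell$ induced by the reduction of $P'$. The $L$-bundle induced by the reduction of $P$ is $R$ twisted by $\cO_\ell(1)$ through the central cocharacter $\lambda$.

Both $\ad P'$ and $\ad P$ contain the twist of $\Lie\cG$, with quotients $R(\g_{-1})$ and $R(\g_1)(1)$. If $R$ is trivial, these quotients are the same as for the two standard pairs. In that case $k(P)-k(P')=k_d$.

A framing of $P'$ gives a $Q^+$-reduction with $R$ trivial. The resulting $Q^-$-bundle on $\ell$ reduces to $L$, because $H^1(\ell,\cO(-1))=0$. Thus $P|_\ell\cong P_\lambda|_\ell$, and we have defined the morphism. Conversely, given $P$ in $\cB(d,k)$, use the standard $Q^-$-reduction of $P_\lambda|_\ell$. Then $R$ is trivial, and so is the $Q^+$-bundle of $P'$, because $H^1(\ell,\cO)=0$. A trivialization of it is a framing of $P'$ which maps to $P$.
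\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The stack of $G$-bundles of class $d$ on $\ell$ is smooth and connected \cite{DS}. The point $P_\lambda|_\ell$ is open in it, since $H^1(\ad P_\lambda|_\ell)=0$, and hence dense. By (\ref{H2}) with $i=1$, restriction to $\ell$ is a smooth morphism on $\cM_G(d,k)$. So $\cM_G(d,k)\cap\cB(d,k)$ is dense in $\cM_G(d,k)$. It is also open in $\cB(d,k)$, which is irreducible by Lemma \ref{hecke}. Nonemptiness for $k\ge k_{ss}$ is part (b), proved below.
\end{proof}

\section{Lower bounds for the instanton number}

\subsection{Stable bundles}
A stable principal bundle can have associated bundles with sections. The next lemma limits their number.

\begin{lemma}\label{kempf}
Let $P$ be a stable bundle whose structure group $\widetilde G$ is a finite cover of $G$, and let $M$ be a representation of $\widetilde G$. Then
$$\dim M-j(M)k\ \le\ h^0(P(M))\ \le\ \dim M\git\widetilde G .$$
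\end{lemma}

\begin{proof}
The first inequality is Riemann--Roch, as $H^2(P(M))=0$.

Let $K\subset\widetilde G$ be a maximal compact subgroup, and let $H\subset K$ be the holonomy group of the anti-self-dual connection. Sections are parallel, so $H^0(P(M))=M^H$. Suppose that $M^H$ contains a nonzero vector of the null cone. By \cite{K}, the stabilizer of this vector lies in a proper parabolic subgroup $Q$. Then $H$ lies in $K\cap Q$, which centralizes a nontrivial torus. This contradicts $H^0(\ad P)=0$.

So $M^H$ meets the null cone only at the origin. The null cone is the zero set of $\dim M\git\widetilde G$ homogeneous polynomials, and the second inequality follows.
\end{proof}

We apply the lemma to the following representations.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\widetilde G$ & $Sp_{2n}$ & $SO_N$ & $Spin_7$ & $G_2$ & $F_4$ & $E_6$ & $E_7$\\
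\hline
$\dim M$ & $2n$ & $N$ & $8$ & $7$ & $26$ & $27$ & $56$\\
$j(M)$ & $1$ & $2$ & $2$ & $2$ & $6$ & $6$ & $12$\\
$\dim M\git\widetilde G$ & $0$ & $1$ & $1$ & $1$ & $2$ & $1$ & $1$\\
\hline
$k\ge$ & $2n$ & $(N-1)/2$ & $7/2$ & $3$ & $4$ & $13/3$ & $55/12$\\
\hline
\end{tabular}
\end{center}
Since $k$ is an integer when $d=0$, this proves $k\ge k_s$ for $d=v$, and for $d=0$ in every type except $E_8$.

For a stable bundle, the number (\ref{dim}) equals $h^1(\ad P)$ and so is nonnegative. For $E_8$ this reads $60k\ge248$, whence $k\ge5$. For $E_7$ and $d\ne0$ it reads $36k\ge133$, whence $k\ge17/4$.

For $E_6$ and $d\ne0$ this count does not exclude $k=10/3$. We improve it by restricting to an anticanonical curve and applying Serre duality, a device also used in \cite[Lemma 5.1]{BMW}.

\begin{lemma}\label{cubic}
If $P$ is stable and $3d=0$, then $2hk-\dim G\ge\operatorname{rank}G$.
\end{lemma}

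\begin{proof}
Let $E$ be a smooth cubic, and consider
$$0\to\ad P(-3)\to\ad P\to\ad P|_E\to0 .$$
We have $H^2(\ad P(-3))=H^0(\ad P)^\vee=0$. Therefore
$$h^1(\ad P)\ge h^1(\ad P|_E)=h^0(\ad P|_E).$$
The bundle $P|_E$ has class $3d=0$, and the stack of $G$-bundles of class zero on $E$ is irreducible \cite{DS}. For a general degree zero bundle with structure group a maximal torus, the line bundles given by the roots have no cohomology. Hence the $G$-bundles induced from such torus bundles fill a dense open substack. There $h^0(\ad)=\operatorname{rank}G$, and semicontinuity gives $h^0(\ad P|_E)\ge\operatorname{rank}G$.
\end{proof}

For $E_6$ we obtain $24k-78\ge6$. If $d\ne0$, this forces $k\ge13/3$.

There remain the bundles $V$ of rank $2n$ with an $\cO(1)$-valued form. If $P$ is stable, then $V$ is polystable. Write
$$V=(T\otimes\C^m)\oplus V',\qquad\Hom(T,V')=0 .$$
This decomposition is orthogonal. On the first summand, the form is the product of the skew form $\wedge^2T\cong\cO(1)$ with a nondegenerate form $b$ on $\C^m$. The Lie algebra of the isometry group of $b$ embeds in $H^0(\ad P)=0$.

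If $V$ is symplectic, then $b$ is symmetric, so $m\le1$. If $V$ is orthogonal, then $b$ is skew, so $m=0$. By Lemma \ref{bounds},
\begin{equation}\label{half}
k(V)\ge\frac34m+\frac54(n-m).
\end{equation}
This gives $k\ge(5n-2)/4$ for $\fsp_{2n}$ and $k\ge5n/8$ for $\fso_{2n}$. The inequality in Theorem \ref{main}(a) is therefore necessary.

\subsection{Semistable bundles}
Now let $P$ be semistable. Bogomolov's inequality for $\ad P$ gives $k\ge0$, which settles $d=0$.

For $d=v$ we must exclude $k=1/2$. The orthogonal bundle $V$ would then have $c_2=1$. By (\ref{JH}) and Lemma \ref{bounds} all its stable factors would be trivial, so $V$ would be trivial on a general line. An orthogonal form on a trivial bundle over a line is constant. Hence $d=0$, a contradiction.

For $E_6$ and $d\ne0$, (\ref{JH}) and Lemma \ref{bounds} give $6k\ge27\cdot\frac59$, so $k\ge10/3$. For $E_7$ and $d\ne0$ they give $12k\ge56\cdot\frac38$, so $k\ge9/4$.

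For a bundle $V$ of rank $2n$ with an $\cO(1)$-valued form, (\ref{half}) still holds when $m$ denotes the number of stable factors isomorphic to $T$. Thus $k\ge3n/4$ for $\fsp_{2n}$, and
\begin{equation}\label{spin}
k\ge\frac{3n}8+\frac{n-m}4
\end{equation}
for $\fso_{2n}$. This is the required bound when $n$ is even. For odd $n$ we need one more fact.

\begin{lemma}
A semistable bundle $V$ with a nondegenerate symmetric form $V\otimes V\to\cO(1)$ has an even number of stable factors of rank two.
\end{lemma}

\begin{proof}
Work modulo sheaves of finite length, so that stable sheaves of slope $1/2$ become simple objects, and use induction on the rank. Let $S\subset V$ be a stable subsheaf of slope $1/2$. The form is either zero or nondegenerate on $S$.

In the first case, the factors of $V$ are those of $S^\perp/S$ together with $S$ and $S^\vee(1)$, which have equal ranks. In the second case $V=S\oplus S^\perp$. Here $S$ cannot have rank two, since the only $\cO(1)$-valued forms on a stable rank two bundle of slope $1/2$ are skew.
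\end{proof}

All stable factors of $V$ have even rank. So if $n$ is odd, the lemma shows that one of them has rank at least $6$. Then $n-m\ge3$, and (\ref{spin}) gives $k-3n/8\ge3/4$. As $k-3n/8\in1/2+\Z$, we get $k\ge3n/8+3/2$. The inequality in Theorem \ref{main}(b) is therefore necessary.

\section{Stable bundles as deformations of polystable bundles}

Let $P$ be polystable, with anti-self-dual connection $A$. Let $\Gamma$ be the stabilizer of $A$, a compact group. Its complexification $\Gamma^{\C}$ has Lie algebra
$$\fc=H^0(\ad P)$$
and acts on $H^1(\ad P)$.

\begin{prop}\label{deform}
Suppose that some $x\in H^1(\ad P)$ has zero annihilator in $\fc$. Suppose also that $\fc$ is semisimple, or that the $\Gamma^\C$-orbit of $x$ is closed. Then there is a stable $G$-bundle of the same topological type as $P$.
\end{prop}

\begin{proof}
If a semisimple group acts linearly with finite generic stabilizer, then its general orbit is closed \cite{P}. So in both cases we may assume that $x$ has finite stabilizer and closed orbit.

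We use the Kuranishi model for anti-self-dual connections \cite[\S\S4.2, 6.4]{DK}. Let $\omega$ be the K\"ahler form. The harmonic spaces of the deformation complex of $A$ are
$$H^1_A\cong H^1(\ad P),\qquad H^2_A\cong(\Lie\Gamma)\,\omega\oplus H^2(\ad P),$$
and the last summand vanishes by (\ref{H2}). Near $0\in H^1_A$ there are smooth $\Gamma$-equivariant maps $y\mapsto a(y)=y+O(|y|^2)$ and $y\mapsto f(y)\in H^2_A$ with the following properties. The connection $A+a(y)$ has stabilizer $\Gamma_y$. It is anti-self-dual exactly when $f(y)=0$. Finally, $f(y)$ is the harmonic part of $\frac12[a(y)\wedge a(y)]^+$.

Thus $f(y)=q(y)+O(|y|^3)$ with $q$ quadratic. For $\xi\in\Lie\Gamma$, the pairing of $q(y)$ with $\xi\omega$ is a fixed nonzero multiple of
$$\int_{\PP^2}\langle[\xi,y]\wedge y\rangle\wedge\omega .$$
So, up to a constant, $q$ is the moment map of the unitary representation $H^1_A$ of $\Gamma$.

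By the Kempf--Ness theorem \cite{KN}, the orbit of $x$ contains a point $y_0$ with $q(y_0)=0$. Its stabilizer is finite, so the differential of $q$ at $y_0$ is surjective. The maps $y\mapsto t^{-2}f(ty)$ extend smoothly to $t=0$, where they equal $q$. The implicit function theorem gives points $y_t\to y_0$ with $f(ty_t)=0$. For small $t\ne0$, the connection $A+a(ty_t)$ is anti-self-dual and has finite stabilizer. It defines a stable bundle by Theorem \ref{KH}.
\end{proof}

Two elementary observations will supply most of the vectors $x$. A basis of $\C^m$ has zero annihilator in $\mathfrak{gl}_m$. An orthonormal set of $m-1$ vectors has zero annihilator in $\fso_m$, and its orbit is closed.

In sections 5.1 and 5.2 we fix $(d,k)$ with $k\ge k_s$. The letters $V_i$ denote stable bundles supplied by Theorem \ref{DLP}, and $k_i=k(V_i)$. Each $P$ below is polystable, because $\ad P$ is built from the $V_i$ and $T$ by tensor operations.

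\subsection{The classical groups}

\subsubsection*{Type $\fsp_{2n}$, $d=0$}
Write $k=k_1+\dots+k_n$ with all $k_i\ge2$. Take $V=V_1\oplus\dots\oplus V_n$, where the $V_i$ are pairwise nonisomorphic of rank two with $c_1=0$. Then $\Sym^2V$ has no sections, so $P$ is already stable.

\subsubsection*{Type $\fsp_{2n}$, $d\ne0$}
Put $m=n-1$ and $k_1=k-3m/4$. Then $k_1\in3/4+\Z$ and $k_1\ge(2n+1)/4>3/4$. Choose $V_1$ of rank two with $c_1=1$, give $\C^m$ a nondegenerate symmetric form, and set
$$V=V_1\oplus(T\otimes\C^m).$$
The adjoint bundle is
$$\cEnd_0V_1\oplus(\cHom(T,V_1)\otimes\C^m)\oplus(\cEnd_0T\otimes\Sym^2\C^m)\oplus(\cO\otimes\fso_m),$$
so $\fc=\fso_m$. By (\ref{RR}),
$$\ext^1(T,V_1)=2k_1-\tfrac52\ge m-1 .$$
Hence $H^1(\ad P)$ contains $m-1$ copies of $\C^m$, and Proposition \ref{deform} applies.

\subsubsection*{Type $\fso_N$, $d\in\{0,v\}$}
Choose nonisomorphic $V_1,V_2$ of rank two with $k_1+k_2=k$. Take both with $c_1=0$ if $d=0$, and both with $c_1=1$ if $d=v$. This is possible because $k\ge4$ in the first case and $k\ge7/2$ in the second.

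The determinant is a nondegenerate quadratic form on $U=\cHom(V_1,V_2)$. We have
$$c_2(U)=2k,\qquad H^0(U)=0,\qquad\wedge^2U=\cEnd_0V_1\oplus\cEnd_0V_2 .$$
Put $m=N-4$ and $V=U\oplus(\cO\otimes\C^m)$. This $SO_N$-bundle has instanton number $k$, and the coset of $k$ shows that its class is $d$. From
$$\ad P=\wedge^2U\oplus(U\otimes\C^m)\oplus(\cO\otimes\fso_m)$$
we get $\fc=\fso_m$. Since $h^1(U)=2k-4\ge m-1$, Proposition \ref{deform} applies.

\subsubsection*{Type $\fso_{2n}$, $n\ge5$, $d=s^\pm$}
We first choose a bundle $U$ with a nondegenerate symmetric $\cO(1)$-valued form, and an even number $m$.

If $n$ is even, put $m=n-2$ and $k_1=k-3n/8$. This is an integer with $k_1\ge n/4>1$. Let $U=T\otimes V_1$, where $V_1$ has rank two and $c_1=0$. Then
$$k(U)=2k_1+\tfrac32,\qquad(\wedge^2U)(-1)=\cEnd_0T\oplus\cEnd_0V_1 .$$

If $n$ is odd, put $m=n-3$ and $k_1=k-3m/8$. Then $k_1\in-3/8+\Z$ and $k_1\ge(2n+9)/8$, so $k_1\ge21/8$. Let $U=\wedge^2V_1$, where $V_1$ has rank four and $c_1=1$. Then
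$$k(U)=2k_1,\qquad(\wedge^2U)(-1)=\cEnd_0V_1 .$$

In both cases $U$ is polystable and $(\wedge^2U)(-1)$ has no sections. As in section 4.1, this implies $\Hom(T,U)=0$. By (\ref{RR}), $\ext^1(T,U)$ equals $4k_1-2$ for even $n$ and $4k_1-15/2$ for odd $n$. In either case it is at least $m$.

Give $\C^m$ a symplectic form and set $V=U\oplus(T\otimes\C^m)$. This bundle has rank $2n$, a symmetric $\cO(1)$-valued form, and $k(V)=2k$. Its adjoint bundle is
$$(\wedge^2U)(-1)\oplus(\cHom(T,U)\otimes\C^m)\oplus(\cEnd_0T\otimes\wedge^2\C^m)\oplus(\cO\otimes\fsp_m).$$
So $\fc=\fsp_m$, and $H^1(\ad P)$ contains $m$ copies of $\C^m$. Proposition \ref{deform} applies again.

\subsection{The exceptional groups}

\subsubsection*{The class $d=0$}
Under a subgroup $SL_3$ generated by long root subgroups,
$$\g=\fsl_3\oplus\fc_0\oplus(\C^3\otimes J)\oplus(\C^3\otimes J)^\vee,$$
where $\fc_0$ and $J$ are as follows.
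\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$\fc_0$ & $0$ & $\fsl_3$ & $\fsl_3\oplus\fsl_3$ & $\fsl_6$ & $\fe_6$\\
$\dim J$ & $1$ & $6$ & $9$ & $15$ & $27$\\
\hline
\end{tabular}
\end{center}
In the last four columns, $J$ is the Jordan algebra of Hermitian $3\times3$ matrices over the complex composition algebra $\mathbb{A}$ of dimension $1,2,4,8$. The algebra $\fc_0$ consists of the infinitesimal symmetries of its cubic norm. The annihilator of $1\in J$ in $\fc_0$ is $\Der J$, and the trace form identifies $J^\vee$ with $J$ as a $\Der J$-module \cite{J}.

Let $P$ be induced from a bundle $V_1$ of rank three with $c_1=0$ and $k_1=k$. The subgroup has Dynkin index one, so $P$ has type $(0,k)$. We have $\fc=\fc_0$ and $h^1(V_1)=h^1(V_1^\vee)=k-3$. Therefore
$$H^1(\ad P)\supset(J\oplus J^\vee)^{\oplus(k-3)} .$$

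For $G_2$ the bundle $P$ is already stable. For the other groups put $y_1=\mathrm{diag}(0,1,2)\in J$. In type $F_4$, no nonzero element of $\Der J=\fso_3$ commutes with $y_1$. So $(1,y_1)\in J\oplus J^\vee$ has zero annihilator, which settles $k\ge4$.

In types $E_6,E_7,E_8$, choose $u_1,u_2,u_3$ generating $\mathbb{A}$ as a unital algebra. Write $u[ij]$ for the Hermitian matrix with $u$ in position $(i,j)$, $\bar u$ in position $(j,i)$, and zeros elsewhere. Put
$$y_2=1[12]+1[13]+u_1[23],\qquad y_3=u_2[12]+u_3[13].$$
The subalgebra generated by $1,y_1,y_2,y_3$ contains the diagonal idempotents. It therefore contains each of the five terms displayed, as these are Peirce components of $y_2$ and $y_3$. The rule
$$2\,u[ij]\circ u'[jl]=(uu')[il]\qquad(i,j,l\text{ distinct})$$
then shows that this subalgebra is $J$. A derivation which kills a generating set is zero. So $(1,y_1,y_2,y_3)\in J^{\oplus2}\oplus(J^\vee)^{\oplus2}$ has zero annihilator in $\fc$, and Proposition \ref{deform} settles $k\ge5$.

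\subsubsection*{Type $E_6$, $d\ne0$}
For three-dimensional spaces $W_1,W_2,W_3$ we have
$$\fe_6=\bigoplus_i\fsl(W_i)\oplus(W_1^\vee\otimes W_2\otimes W_3)\oplus(W_1\otimes W_2^\vee\otimes W_3^\vee).$$
The diagonal $\mu_3\subset SL(W_1)\times SL(W_2)$ acts trivially. Hence two bundles $V_1,V_2$ of rank three with determinant $\cO(1)$ define a $G$-bundle $P$, with
\begin{align*}
\ad P={}&\cEnd_0V_1\oplus\cEnd_0V_2\oplus(\cO\otimes\fsl(W_3))\\
&\oplus(\cHom(V_1,V_2)\otimes W_3)\oplus(\cHom(V_2,V_1)\otimes W_3^\vee).
\end{align*}
Its instanton number is $k_1+k_2$. This is not an integer, so the class of $P$ is nonzero.

Given $k\ge13/3$, take $V_1\not\cong V_2$ with $k_1+k_2=k$. Then $\fc=\fsl(W_3)$ and $\ext^1(V_1,V_2)=3k-9\ge4$. Proposition \ref{deform} applies to a basis of $W_3$.

\subsubsection*{Type $E_7$, $d\ne0$}
Let $W_1,W_2,W_3$ be two-dimensional, and let $M_{12},M_{13},M_{23}$ be the three eight-dimensional irreducible representations of $\fso_8$. Then
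$$\fe_7=\bigoplus_i\fsl(W_i)\oplus\fso_8\oplus\bigoplus_{i<j}W_i^\vee\otimes W_j\otimes M_{ij}.$$
The diagonal $\mu_2\subset\prod SL(W_i)$ acts trivially. Hence three bundles $V_i$ of rank two with determinant $\cO(1)$ define a $G$-bundle $P$, with
$$\ad P=\bigoplus_i\cEnd_0V_i\oplus(\cO\otimes\fso_8)\oplus\bigoplus_{i<j}\cHom(V_i,V_j)\otimes M_{ij}.$$
Its instanton number is $k_1+k_2+k_3\notin\Z$, so its class is nonzero.

Given $k\ge17/4$, take the $V_i$ pairwise nonisomorphic, with $k_1=3/4$, $k_2=7/4$ and $k_3=k-5/2\ge7/4$. Then $\fc=\fso_8$. Since $\ext^1(V_i,V_j)=2k_i+2k_j-4$, we have
$$H^1(\ad P)\supset M_{12}\oplus M_{13}\oplus M_{23}^{\oplus3}.$$
Three orthonormal vectors of $M_{23}$ have annihilator $\fso_5\cong\fsp_4$. Each of $M_{12}$ and $M_{13}$ restricts to $\fsp_4$ as $\C^4\oplus\C^4$. Choose a vector of $M_{12}\oplus M_{13}$ whose four components form a basis of $\C^4$. The common annihilator is then zero, and Proposition \ref{deform} applies.

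This completes the proof of Theorem \ref{main}(a).

\subsection{Semistable bundles}
For every integer $a\ge0$ there is a locally free extension
$$0\to\cO\to F_a\to I_Z\to0,$$
where $Z$ consists of $a$ distinct points. Indeed, the Cayley--Bacharach condition for $|K_{\PP^2}|$ is empty. The bundle $F_a$ is semistable, with $c_1=0$ and $c_2=a$.

The following bundles have semistable adjoint bundle, and they realize every admissible $k\ge k_{ss}$.
\begin{itemize}
\item For $d=0$, induce $F_k$ along a long root $SL_2$.
\item For $\fsp_{2n}$ and $d\ne0$, take $V_1\oplus(T\otimes\C^{n-1})$, with $V_1$ of rank two, $c_1=1$ and $k_1\ge3/4$.
\item For $d=v$, take $\cHom(T,V_1)\oplus\cO^{N-4}$, with $V_1$ as in the previous case.
\item For $d=s^\pm$ and $n$ even, take $T\otimes(F_a\oplus\cO^{n-2})$. Here $k=3n/8+a$.
\item For $d=s^\pm$ and $n$ odd, take $\wedge^2V_1\oplus(T\otimes\C^{n-3})$, with $V_1$ of rank four, $c_1=1$ and $k_1\ge21/8$. Here $k=k_1+3(n-3)/8$.
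\item For $E_6$ or $E_7$ and $d\ne0$, take the bundles of section 5.2, now allowing any $k_i\ge5/3$, respectively any $k_i\ge3/4$.
\end{itemize}
This proves Theorem \ref{main}(b).

\section{Orthogonal and symplectic vector bundles}

Stability of an orthogonal or symplectic bundle is weaker than stability of the underlying vector bundle. For example, a stable $SO_N$-bundle with $2k=N-1$ has $\chi(V)=1$, so $V$ splits off a copy of $\cO$. We finish by showing that, for a general bundle, the two notions differ only at the boundary of the existence range.

\begin{cor}
Consider slope stable vector bundles $V$ of rank $r$ on $\PP^2$.
\begin{enumerate}
\item For even $r\ge4$, one with a symplectic form and second Chern class $c_2$ exists if and only if $c_2\ge r$.
\item For $r\ge7$, one with an orthogonal form and second Chern class $c_2$ exists if and only if $c_2\ge r$. Both parities of $c_2$ occur.
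\item For $r=2n\ge4$, one with a nondegenerate skew $\cO(1)$-valued form and second Chern class $c_2$ exists if and only if $c_2\ge n(n+2)/2$.
\item For $r=2n\ge10$, one with a nondegenerate symmetric $\cO(1)$-valued form and second Chern class $c_2$ exists if and only if $c_2\ge n(n+2)/2$ and $c_2\equiv\binom n2\pmod2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (c) and (d) we have $c_1=n$, and the inequality says $k(V)\ge5r/8$. The congruence in (d) says $k(V)/2\in-n/8+\Z$. So the conditions are necessary, by Lemma \ref{bounds} and section 2.1.

Conversely, under these conditions Theorem \ref{main} gives stable principal bundles $P$, and they form a family of dimension $h^1(\ad P)$. The underlying bundle $V$ is polystable and $H^0(\ad P)=0$. It follows that $V$ is an orthogonal direct sum of pairwise nonisomorphic stable bundles.

Suppose that $V$ is not stable. Write $V=V'\oplus V''$ orthogonally, with $V'$ stable and $V''\ne0$, taking $V'$ to be $\cO$ or $T$ if one of these is a summand. Then $\ad P$ is the sum of $\cHom(V',V'')$ and the adjoint bundles of the two summands. So such direct sums form countably many families, each of codimension $\ext^1(V',V'')$.

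This number is positive by (\ref{RR}). If $V'=\cO$ it equals $k(V)-r+1$. If $V'=T$ it equals $2k(V)-5r/4+1$. Otherwise Lemma \ref{bounds} shows that it is at least a quarter of the product of the two ranks. Hence $V$ is stable for general $P$.
\end{proof}

\begin{remark}
The inequalities in the corollary are exactly those of Dr\'ezet and Le Potier for slopes $0$ and $1/2$. In these ranks, a bilinear form therefore imposes no condition on the Chern classes of a stable bundle beyond the topological ones.
\end{remark}

\end{document}
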